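\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\ol}{\mathcal O}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The $L^2$ Castelnuovo--de Franchis theorem]
{An elementary proof of the $L^2$ Castelnuovo--de~Franchis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Napier and Ramachandran proved that two linearly independent closed
holomorphic $1$-forms with zero wedge product on a connected complete
K\"ahler manifold of bounded geometry are pulled back by a proper map to a
Riemann surface, provided that one of them is in $L^2$. A shorter route to
this theorem is given, in which no limits of analytic sets are taken. The
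singular fibers are controlled by a connectedness argument showing that the
smooth fiber components around them all meet a single small disk.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Castelnuovo and de~Franchis says that two linearly independent
closed holomorphic $1$-forms with zero wedge product on a compact connected
complex manifold come from a curve. The quotient of the forms is a holomorphic
map $f$ to $\PP$, and the curve is the space of \emph{levels} of $f$, that is,
of connected components of its fibers. On a noncompact manifold the map $f$
still exists, and the problem is to show that its levels are compact.

A complete Hermitian manifold $(X,g)$ of dimension $n$ has \emph{bounded
geometry} if there is a constant $C$ such that each point of $X$ is the image
of $0$ under a holomorphic embedding $\Psi$ of the unit ball of $\C^n$ with
$C^{-1}g_{\C^n}\le\Psi^*g\le Cg_{\C^n}$. For K\"ahler manifolds of this kind,
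Gromov \cite{Gr} obtained compact levels when both forms are in $L^2$ and have
exact real parts; see also \cite{ABR} and \cite[Chapter~4]{ABCKT}. Napier and
Ramachandran removed the exactness hypothesis and one of the two $L^2$
hypotheses.

\begin{thm}[{\cite[Theorem~0.1]{NR2}}]\label{main}
Suppose that $X$ is a connected complete K\"ahler manifold of bounded geometry
carrying linearly independent closed holomorphic $1$-forms $\omega_1,\omega_2$
with $\omega_1\in L^2$ and $\omega_1\wedge\omega_2\equiv0$. Then there are a
Riemann surface $S$ and a proper holomorphic surjection $\Phi\colon X\to S$
such that $\Phi_*\ol_X=\ol_S$ and each $\omega_j$ is the pull-back of a
holomorphic $1$-form on $S$.
\end{thm}

The proof in \cite{NR2} rests on \emph{continuity of intersections}, a theorem
of Stein and of Tworzewski and Winiarski on limits of analytic sets (see
\cite[Theorem~4.23]{ABCKT}). It is used once to find a level of finite volume,
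and again to show that a limit of compact levels fills out a whole level, even
a reducible one. The point is delicate, and a small correction to both
applications is recorded at the end of \cite[Section~3]{NR3}. That proof also
Stein factors $f$ on an open set in order to compare volumes, and it descends
the forms by means of primitives defined near possibly singular levels.

None of these steps is needed below. We work with \emph{tubes}, meaning
connected components of $f^{-1}(D)$ for round open disks $D\subset\PP$. A tube
is automatically an open union of levels, so the identity theorem replaces the
first use of continuity of intersections. The main point is the replacement
for the second. Through any point there is a small disk on which $f$ has the
form $z\mapsto z^m$. Once the levels over regular values are known to be
compact, the property of meeting this disk is locally constant among those in
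the surrounding tube. By connectedness they all meet it. Their diameters are
bounded, so the whole tube is bounded, whatever its singular levels may look
like.

The use of the coarea formula, Lelong's inequality and Stokes' theorem is taken
over from \cite{Gr}, \cite{ABR} and \cite{NR2}. The principle that one compact
leaf forces all leaves to be compact also appears in \cite{DG}.
Semicontinuity of the volume of leaves is a standard tool in foliation theory
(see \cite{EMS}). For recent work on compact K\"ahler manifolds that passes
from volume bounds to quotients through Bishop's theorem and cycle spaces, see
\cite{MV}. A recent general reference, with which we have not been able to
compare our argument, is \cite{Py}.

Theorem~\ref{main} is proved in Section~\ref{proof}, granting two classical
facts: the existence of $f$, and Stein factorization over a curve. Direct
proofs of both are given in Section~\ref{classical}.

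\section{Proof of the $L^2$ Castelnuovo--de Franchis theorem}\label{proof}

If $n=\dim X=1$ we may take $S=X$, so we assume that $n>1$. We write $\eta$
for the K\"ahler form, $\Delta$ for the unit disk, and $\Delta^*$ for
$\Delta\sm\{0\}$. Besides the identity theorem, Riemann's extension theorem,
and the fact that a proper analytic subset does not disconnect a domain, we
use three textbook facts from complex analysis.
\begin{enumerate}
\item[(A)] If $u$ is a nonconstant holomorphic function near $q$ and $u(q)=0$,
then there is a holomorphic map $\gamma$, defined near $\overline\Delta$, with
$\gamma(0)=q$ and $u(\gamma(z))=\epsilon z^m$ for some $\epsilon>0$ and
$m\ge1$. One reparametrizes a small disk in any coordinate line through $q$ on
which $u\not\equiv0$.
\item[(B)] A holomorphic map to $\PP$ takes finitely many values on the
critical points in a compact set, because it is constant on each irreducible
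component of its critical set. So it has at most countably many critical
values.
\item[(C)] (Lelong; see \cite[\S15]{Ch}.) A closed complex hypersurface through
the center of the unit ball of $\C^n$ has Euclidean volume at least
$\pi^{n-1}/(n-1)!$.
\end{enumerate}
We will freely compose $f$ with M\"obius transformations. This changes neither
the levels, nor the tubes, nor a relation $df\wedge\omega=0$.

Here are the two classical facts. They hold on any connected complex
manifold~$X$.

\begin{lem}\label{ratio}
If $\omega_1,\omega_2$ are linearly independent closed holomorphic $1$-forms
with $\omega_1\wedge\omega_2\equiv0$, then their quotient extends to a
nonconstant holomorphic map $f\colon X\to\PP$, and $df\wedge\omega_j=0$ for
$j=1,2$.
\end{lem}

\begin{lem}\label{stein}
Let $f\colon X\to\PP$ be a nonconstant holomorphic map such that every point
lies in a relatively compact tube. Then the set $S$ of levels is a Riemann
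surface, and the projection $\Phi\colon X\to S$ is a proper holomorphic
surjection with $\Phi_*\ol_X=\ol_S$. Every holomorphic $1$-form $\omega$ with
$df\wedge\omega=0$ is the pull-back of a holomorphic $1$-form on $S$.
\end{lem}

For the rest of this section, $X$ is a connected complete K\"ahler manifold of
bounded geometry and $f\colon X\to\PP$ is a nonconstant holomorphic map. Let
$X'$ be the inverse image of the set of regular values, with the subspace
topology. For $x\in X'$, the level $L_x$ through $x$ is a closed smooth
hypersurface, and we put
\[
v(x)=\vol(L_x)=\frac1{(n-1)!}\int_{L_x}\eta^{n-1}\in(0,\infty].
\]

\begin{lem}\label{regular}
\begin{enumerate}
\item[(a)] For every domain $U\subset X$, the set $U\cap X'$ is connected and
dense in $U$.
\item[(b)] There is a constant $c$ such that $L_x\subset B(x;c\,v(x))$ for all
$x\in X'$. In particular, $L_x$ is compact if $v(x)<\infty$.
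\item[(c)] The function $v$ is lower semicontinuous on $X'$.
\item[(d)] If $v(x)<\infty$ and $D$ is a small enough disk about $f(x)$, then
the tube over $D$ through $x$ contains exactly one level over each point of
$D$, and all these levels have volume $v(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every coordinate ball $B$ meets $X'$, by (B) and the openness of $f$. The
complex line through two points of $B\cap X'$ cuts $B$ in a disk, on which $f$
takes each critical value at most countably often. A disk with a countable set
removed is path connected. Thus $B\cap X'$ is connected, and the claim for $U$
follows by using chains of overlapping balls.

(b) By bounded geometry and (C), there are constants $\rho,\kappa>0$ such that
$\vol(L_y\cap B(y;\rho))\ge\kappa$ for all $y\in X'$. If the connected set
$L_x$ leaves $B(x;2k\rho)$ for an integer $k\ge0$, then it contains points at
distances $0,2\rho,\dots,2k\rho$ from $x$. The balls of radius $\rho$ about
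these points are disjoint, so $(k+1)\kappa\le v(x)$. Hence we may take
$c=2\rho/\kappa$. Closed bounded sets are compact because $X$ is complete.

(c) Let $r$ be a smooth retraction of a neighborhood of $L=L_x$ onto $L$. The
map $(r,f)$ to $L\times\PP$ is injective on $L$ and is a local diffeomorphism
at each point of $L$. Given a domain $W\Subset L$ containing $x$, we may
therefore invert it near $\overline W$. For every small disk $D$ about $f(x)$,
this gives a smooth open embedding
\[
\psi\colon W\times D\to X,\qquad \psi(y,f(x))=y,\qquad f(\psi(y,s))=s.
\]
Each slice $\psi(W\times\{s\})$ is connected, so it lies in a single level.
Fatou's lemma now gives $\liminf_{x'\to x}v(x')\ge\vol(W)$, and we let $W$
exhaust $L$.

(d) By (b), we may take $W=L$ above. The set $\psi(L\times D)$ is open and
connected, and it is closed in $f^{-1}(D)$ because $L$ is compact. So it is
the tube through $x$, and its slices are levels. They have equal volumes by
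Stokes' theorem, since $d\eta^{n-1}=0$.
\end{proof}

We come to the main step.

\begin{prop}\label{tube}
If $v(x_0)<\infty$ for some $x_0\in X'$, then every point of $X$ lies in a
relatively compact tube.
\end{prop}

\begin{proof}
The set $\{x\in X'\mid v(x)\le v(x_0)\}$ is closed and open in $X'$ by parts
(c) and (d) of Lemma~\ref{regular}, so it equals $X'$ by (a). By (b), there is
then a number $R$ such that $L_x\subset B(x;R)$ for all $x\in X'$.

Let $q\in X$. By (A), after a M\"obius transformation we have a holomorphic
disk $\gamma$ with $\gamma(0)=q$ and $f(\gamma(z))=z^m$. Let $\Omega$ be the
tube over $\Delta$ that contains $\gamma(\Delta)$. We claim that
\begin{equation}\label{meets}
L_x\cap\gamma(\Delta)\ne\emptyset
\end{equation}
for every $x\in\Omega\cap X'$. Given such a point $x$, let $N$ be a tube
through it, over a disk $D\subset\Delta$, as in (d). The set $\gamma^{-1}(N)$
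is open and closed in $\{z\mid z^m\in D\}$. Since $z\mapsto z^m$ is open and
proper, it maps $\gamma^{-1}(N)$ onto an open and closed subset of $D$. That
is, either every level in $N$ meets $\gamma(\Delta)$ or none does. So the
truth of \eqref{meets} is locally constant on $\Omega\cap X'$, which is
connected by (a). It holds at $x=\gamma(z)$ whenever $z^m$ is a regular value,
and the claim follows.

Thus $\Omega\cap X'$ lies within distance $R$ of the compact set
$\gamma(\overline\Delta)$. By density so does $\Omega$, and hence
$\Omega\Subset X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be given by Lemma~\ref{ratio}. Choose a point $p$ at which $f$ is
finite and neither $df$ nor $\omega_1$ vanishes. Since $\omega_1$ is closed
and $df\wedge\omega_1=0$, we have $\omega_1=a(f)\,df$ near $p$, where $a$ is
holomorphic and bounded away from $0$ on a disk $D\subset\C$ about $f(p)$. By
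the identity theorem, this equation holds on the whole tube $\Omega$ over $D$
through $p$. Hence $df\in L^2(\Omega)$, and the coarea formula gives
\[
\int_D\vol\bigl(\Omega\cap f^{-1}(t)\bigr)\,dA(t)
=\int_\Omega\frac{\sqrt{-1}}2\,df\wedge d\bar f\wedge
\frac{\eta^{n-1}}{(n-1)!}<\infty .
\]
So $\Omega\cap f^{-1}(t)$ has finite volume for some regular value $t$ in the
open set $f(\Omega)$. It is a nonempty union of levels, so $v$ is finite
somewhere. Proposition~\ref{tube} and Lemma~\ref{stein} now give the theorem.
\end{proof}

\section{Proofs of the two classical lemmas}\label{classical}

Lemma~\ref{ratio} is quoted in \cite{NR2} from \cite{NR1}. The proof below
applies the familiar device of symmetric functions of roots to a disk as
in~(A).

\begin{proof}[Proof of Lemma~\ref{ratio}]
Let $Z$ be the proper analytic set on which $\omega_1$ or $\omega_2$ vanishes.
On $X\sm Z$ we have $\omega_2=f\omega_1$, where $f$ is holomorphic,
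nonconstant and nowhere zero. Differentiating gives $df\wedge\omega_1=0$, and
hence $df\wedge\omega_2=0$. By Riemann's extension theorem, it suffices to
show that $f$ or $1/f$ is bounded near any given point $q$.

On a coordinate ball about $q$, write $\omega_j=dh_j$ with $h_j(q)=0$. Choose a
line through $q$ on which neither $h_j$ vanishes identically. Exchanging the
forms if necessary, we may assume that on this line the order of $h_1$ at $q$
is at most that of $h_2$. Take a disk $\gamma$ in the line with
$h_1(\gamma(z))=\epsilon z^m$. Then
$\varphi=\gamma^*\omega_2/\gamma^*\omega_1$ is holomorphic near
$\overline\Delta$. The formula
\[
P(\epsilon z^m,y)=\prod_{\lambda^m=1}\bigl(y-\varphi(\lambda z)\bigr),
\qquad z\in\Delta,\ y\in\C,
\]
defines a holomorphic function $P$, because the right side is unchanged when
$z$ is multiplied by an $m$th root of unity.

Let $U$ be the component of $\{|h_1|<\epsilon\}$ that contains
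$\gamma(\Delta)$, and pick $z_0\in\Delta^*$ with $\gamma(z_0)\notin Z$. Near
$\gamma(z_0)$ we have $dh_1\ne0$ and $df\wedge dh_1=0$, so $f=F(h_1)$, where
$F(\epsilon z^m)=\varphi(z)$ for $z$ near $z_0$. Thus $P(h_1,f)$ vanishes near
$\gamma(z_0)$, and therefore on the connected set $U\sm Z$. It follows that
$f(U\sm Z)$ lies in the bounded set $\varphi(\Delta)$.
\end{proof}

For Lemma~\ref{stein}, the charts of $S$ are obtained by extracting a root of
$f$. This device is also well known; compare \cite[Sections~2 and~3]{Zh}, which
builds on \cite{Si}.

\begin{proof}[Proof of Lemma~\ref{stein}]
Let $q\in X$ and let $\Omega\Subset X$ be a tube through $q$. Shrinking the
disk and using (B), we may arrange that $f(q)=0$, that $\Omega$ is a tube over
$\Delta$, and that $f$ has no critical points in the connected set
$\Omega^*=\Omega\sm f^{-1}(0)$. The map $f\colon\Omega\to\Delta$ is proper,
because $\Omega$ is relatively compact in $X$ and closed in $f^{-1}(\Delta)$.

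A proper submersion is a fiber bundle (Ehresmann), so the levels in $\Omega^*$
form a connected finite covering of $\Delta^*$. Such a covering is isomorphic
to $\zeta\mapsto\zeta^k$. Hence $f=w^k$ for a holomorphic submersion $w$ of
$\Omega^*$ onto $\Delta^*$ whose fibers are the levels. By Riemann's theorem,
$w$ extends to a proper open holomorphic surjection $\Omega\to\Delta$. The
fiber $w^{-1}(0)$ is also connected, since it is the intersection of the nested
compact connected sets $\overline{\{0<|w|<\delta\}}$, $0<\delta<1$. So the
fibers of $w$ are exactly the levels in $\Omega$.

Let $V\subset\Delta$ be open and let $u\in\ol(w^{-1}(V))$. The fibers over
$V\sm\{0\}$ are compact connected manifolds, so there $u=b(w)$ with $b$
holomorphic. If $0\in V$, then $b$ is bounded near $0$ by properness, and so
extends. Thus $w_*\ol_\Omega=\ol_\Delta$. If $\omega$ is a holomorphic $1$-form
with $df\wedge\omega=0$, it follows that $\omega=b(w)\,dw$ on $\Omega^*$ for
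some $b\in\ol(\Delta^*)$. Pulling back by a disk with
$w(\gamma(z))=\epsilon z^m$ shows that $z^{m-1}b(\epsilon z^m)$ is bounded near
$0$. Hence $\zeta b(\zeta)\to0$ as $\zeta\to0$, and $b$ extends holomorphically
to $\Delta$.

Give $S$ the quotient topology. It is Hausdorff: a level other than $w^{-1}(0)$
either has a different image under $f$ or lies in a different tube over
$\Delta$. Each $w$ induces a homeomorphism of the open set $\Phi(\Omega)$ onto
$\Delta$, and these charts are holomorphically compatible because
$w_*\ol_\Omega=\ol_\Delta$. Over such a chart, $\Phi$ is the map $w$. So $\Phi$
is proper and holomorphic, and $\Phi_*\ol_X=\ol_S$. Finally, the local forms
$b(\zeta)\,d\zeta$ agree on overlaps, since they all pull back to $\omega$.
\end{proof}

\end{document}
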